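# Rational smoothness of quiver varieties of finite and affine type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Nakajima quiver varieties of finite or affine type are rationally smooth, at every point and for every stability parameter. In finite type the answer is governed by Broer's small weights. In affine type there are also symmetric products and one family of fourfolds. The proof rests on a fermionic formula for the local intersection cohomology of the moduli spaces of instantons on $\mathbb C^2/\Gamma$, valid for every finite subgroup $\Gamma\subset \mathrm{SL}_2(\mathbb C)$. As an application, the Hilbert scheme of $n$ points on a singular surface with du Val singularities is rationally smooth if and only if $n\le 3$.

## 1 Introduction

An irreducible complex variety is *rationally smooth* if its rational local cohomology at each point is that of a manifold. Equivalently, all stalks of its intersection cohomology complex (IC complex for short) are one-dimensional [BM]. Finite quotient singularities have this property, and Borho and MacPherson showed that nilpotent cones have it too. Rational smoothness has been studied for Schubert varieties [Ca], for affine Grassmannians [EM, MOV], and for orbit closures of Dynkin quivers [CS].

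Here we consider the question for quiver varieties [N1, N2]. In finite type their IC stalks are multiplicities in standard modules of quantum loop algebras [N3]. These are computed by the fermionic formula of [HKOTY], by work of Mozgovoy [Mo] and Di Francesco and Kedem [DK1]. In affine type the varieties are Uhlenbeck spaces of instantons on $\mathbb C^2/\Gamma$. For cyclic $\Gamma$ the stalks are weight multiplicities, by level-rank duality [BF, N4]. For the other groups they are determined by Hausel's formula [Ha], but only through alternating sums, from which it is hard to see when a stalk is one-dimensional. We know of no earlier classification of the rationally smooth quiver varieties of either type.

Fix a connected graph of finite or affine type $ADE$, with vertex set $I$ and Cartan matrix $C=(c_{ij})$. Inequalities between vectors are componentwise. For a connected subgraph $K$ of finite type, $\theta_K$ is its highest root. In affine type $\delta$ is the primitive positive imaginary root, and ${}^t\delta w$ is the *level* of $w$. The affine quiver variety $\mathfrak M_0(v,w)$ is always isomorphic to one with $w-Cv\ge0$ (Proposition 2.1).

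**Theorem 1.1.** *Suppose $\nu=w-Cv\ge 0$. Then $\mathfrak M_0(v,w)$ is rationally smooth if and only if one of the following holds.*

*(a) $\nu$ vanishes on the support of $v$, and every connected component $K$ of this support is of finite type and satisfies $v|_K\not\ge 2\theta_K$.*

*(b) The graph is affine and $w$ has level at most $1$.*

*(c) The graph is affine, $v=\delta$, and $w$ has level $2$ and is supported at a single vertex.*

The last condition in (a) says that the dominant weight $v|_K$ is *small* in the sense of Broer [Br]. The varieties in (b) are symmetric products, and those in (c) have dimension $4$.

The main step is Theorem 3.1, which extends the fermionic formula to affine type. The sum over configurations keeps its subtraction-free form. It computes the generating function of the IC stalks divided by $\prod_{n\geq 1}(1-x^{n\delta})^2$. In finite type the formula is known, and that case of Theorem 1.1 is a short consequence of it. In affine type we combine Mozgovoy's identity, the argument of [DK1], and the decomposition theorem of [N4].

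In Section 5 we pass to arbitrary stability parameters by means of the local models of [N4], and treat Hilbert schemes as an example.

Two things are not done here. We compute only the total dimensions of the stalks, which is all that the classification needs. We also leave wild graphs open, since the correction factor is then no longer a series in one variable.

## 2 Quiver varieties

### 2.1 Notation

For $v,w\in\mathbb Z_{\ge0}^I$ and a stability parameter $\zeta$, let $\mathfrak M_\zeta(v,w)$ be the quiver variety with its reduced structure, and let $\mathfrak M^{\rm s}_\zeta(v,w)$ be its stable locus. We follow the conventions of [N4, §2]. We write $\mathfrak M(v,w)$ for the nonsingular variety obtained when all $\zeta_i>0$.

Let $e_i$ be the coordinate vectors, and $S_i$ the simple module of dimension $e_i$. For $\nu\ge0$, let $V(\nu)$ be the integrable irreducible module of the Kac–Moody algebra with highest weight $\sum\nu_i\Lambda_i$. We call $w$ *large* if the graph is of finite type, or if it is affine and $w$ has level at least $2$.

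We also need the Jordan quiver, which has one vertex and one loop. Its affine quiver variety with dimension $n$ and framing $l$ is denoted by $U(n,l)$. For $l\le1$ it is $S^n\mathbb C^2$, and $U(1,2)=\mathbb C^2\times\mathbb C^2/\{\pm1\}$. For $l\ge2$ the dimension of its IC stalk at the origin is the coefficient of $x^n$ in $\prod_{k\ge1}(1-x^k)^{1-l}$ [Ba, BFG]. Hence for $n\ge1$,

$$U(n,l)\text{ is rationally smooth}\iff l\le1\ \text{ or }\ (n,l)=(1,2).\tag{2.1}$$

### 2.2 Strata and slices

**Proposition 2.1.** *Put $\nu=w-Cv$.*

*(1) If $\nu_i<0$, then $\mathfrak M_0(v,w)\cong\mathfrak M_0(v-e_i,w)$.*

*(2) If the graph is affine and $w$ has level at most $1$, then $\mathfrak M_0(v,w)$ is a symmetric product of $\mathbb C^2/\Gamma$.*

*(3) Suppose that $w$ is large and $\nu\ge0$. Then $\mathfrak M_0^{\rm s}(v,w)$ is nonempty and dense. The strata of $\mathfrak M_0(v,w)$ are indexed by the pairs $(u,\lambda)$ of a vector $u\geq0$ and a partition $\lambda$ such that*
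$$\nu+Cu\ge0,\qquad u+|\lambda|\delta\le v,$$
*where $\lambda=\varnothing$ in finite type. Near a point of this stratum, and up to smooth factors, $\mathfrak M_0(v,w)$ is analytically isomorphic to a neighbourhood of the origin in*
$$\mathfrak M_0(u,\nu+Cu)\times\prod_jU(\lambda_j,{}^t\delta w).$$

*Proof.* (1) The integer $\nu_i$ is additive on direct sums. Every simple module other than $S_i$ contributes a nonnegative number to it [N4, §2.8]. So every semisimple module contains $S_i$, and the closed immersion given by adding $S_i$ is bijective.

(2) There is no framed simple module with nonzero dimension vector [N4, §2.8]. The assertion therefore follows from Crawley-Boevey's decomposition theorem [CB].

(3) For large $w$, the locus $\mathfrak M_0^{\rm s}(v',w)$ is nonempty exactly when $\sum w_i\Lambda_i-\sum v'_i\alpha_i$ is a dominant weight of $V(w)$ ([N2, §10], [N4, §2.8]). In finite type, and in affine type at positive level, every dominant weight below the highest weight occurs [Ka, §11.2]. The stable locus is dense because $\mathfrak M_0(v,w)$ is irreducible [CB]. The strata and their local models are given in [N2, §3] and [N4, §§2.7, 5.2]. ∎

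The varieties $\mathfrak M_0(u,\nu+Cu)$ with $0\le u\le v$ and $\nu+Cu\ge0$ will be called the *slices* of $\mathfrak M_0(v,w)$. They all have the same $\nu$. A slice is a cone, so it is rationally smooth as soon as it is so near the origin. Thus every slice of a rationally smooth $\mathfrak M_0(v,w)$ is rationally smooth.

### 2.3 Intersection cohomology

Let $\operatorname{ic}(v,w)$ be the total dimension of the stalk at $0$ of the IC complex of the closure of $\mathfrak M_0^{\rm s}(v,w)$. It is $0$ if this locus is empty, in particular if $v\not\ge0$.

We work with power series in $x=(x_i)_{i\in I}$. Put $\varphi=\prod_{n\ge1}(1-x^{n\delta})$ in affine type and $\varphi=1$ in finite type. Normalize the character $\operatorname{ch}V(\nu)$ to have constant term $1$, with $x_i=e^{-\alpha_i}$. In affine type assume $w\neq0$.

The variety $\mathfrak M(v,w)$ retracts onto its fibre over $0$ and has no odd cohomology [N3]. The decomposition theorem, in the form of [N3, §15] and [N4, §5.2], gives

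$$\sum_v\chi(\mathfrak M(v,w))\,x^v=\varphi^{-1}\sum_{v}\operatorname{ic}(v,w)\,x^{v}\operatorname{ch}V(w-Cv).\tag{2.2}$$

The factor $\varphi^{-1}$ counts the partitions $\lambda$ of Proposition 2.1(3).

## 3 A fermionic formula

### 3.1 Configurations

A *configuration* of $v$ is a sequence $m=(m_k)_{k\ge1}$ in $\mathbb Z^I_{\ge0}$ with $\sum_k km_k=v$. Put $\nu=w-Cv$. The *vacancy vectors* of $m$ are

$$p_k=w-C\sum_j\min(j,k)\,m_j=\nu+C\sum_{j>k}(j-k)\,m_j,\tag{3.1}$$

and its *weight* is
$$\prod_{k\ge1}\prod_{i\in I}\binom{p_{k,i}+m_{k,i}}{m_{k,i}},\qquad\text{where }\ \binom{p+a}{a}=\frac{(p+1)\cdots(p+a)}{a!}.$$

We call $m$ *admissible* if $p_k\ge0$ for all $k\geq 1$. Its weight is then a positive integer. Let $N(v,w)$ be the sum of the weights of all configurations, and $M(v,w)$ the sum over the admissible ones.

**Theorem 3.1.** *Suppose $w-Cv\ge0$.*

*(1) ([Mo, DK1]) In finite type, $M(v,w)=\operatorname{ic}(v,w)$.*

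*(2) In affine type, with $w\ne0$,*
$$M(v,w)=\sum_{n\ge0}b_n\operatorname{ic}(v-n\delta,w),$$
*where $\sum_n b_ns^n=\prod_{k\ge1}(1-s^k)^{-2}=1+2s+5s^2+\cdots$.*

The theorem follows from Propositions 3.3 and 3.4 below.

**Example 3.2.** Take type $A_1^{(1)}$, $w=2e_0$ and $v=2\delta$. There are three admissible configurations:

- $m_1=2\delta$, of weight $6$;
- $m_2=\delta$, of weight $3$;
- $(m_1,m_2)=(2e_0,e_1)$, of weight $1$.

By level-rank duality the numbers $\operatorname{ic}(n\delta,w)$ are the multiplicities of $2\Lambda_0-n\delta$ in the level two vacuum module of $\widehat{\mathfrak{sl}}_2$. For $n=0,1,2$ these are $1,1,3$. Indeed $6+3+1=3+2\cdot1+5\cdot1$.

### 3.2 The unrestricted sum

**Proposition 3.3.** *Theorem 3.1 holds with $N$ in place of $M$.*

*Proof.* The factorization used here is due to Mozgovoy [Mo]. For finitely supported sequences $a=(a_k)$ and $b=(b_k)$ in $\mathbb Z^I_{\geq 0}$, put
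$$B(a,b)=\sum_{j,k}\min(j,k)\,{}^ta_jCb_k,\qquad \ell(a)=\sum_k{}^tw\,a_k,\qquad |a|=\sum_kka_k.$$
Write $(t)_a=\prod_{k,i}(t;t)_{a_{k,i}}$, and define
$$r_w(t)=\sum_a\frac{t^{B(a,a)/2-\ell(a)}}{(t)_a}\,x^{|a|}.$$

We use two known formulas, with $q=t^{-1}$.

- Hausel [Ha]: the coefficient of $x^v$ in $r_w(t)/r_0(t)$ is, up to a power of $q$, the Poincaré polynomial $\sum_i\dim H_c^{2i}(\mathfrak M(v,w))\,q^i$.
- Hua [Hu]: $r_0(t)=\operatorname{Exp}\big(\sum_vA_v(q)x^v/(q-1)\big)$, where $A_v$ is the Kac polynomial and $\operatorname{Exp}$ is the plethystic exponential.

Let $n_w(t)$ be the following sum over all sequences $m$, with $p_k$ given by (3.1):
$$n_w(t)=\sum_m t^{B(m,m)/2-\ell(m)}\,x^{|m|}\prod_{k,i}\frac{(t^{p_{k,i}+1};t)_{m_{k,i}}}{(t;t)_{m_{k,i}}}.$$
Its coefficients are Laurent polynomials in $t$, and $n_w(1)=\sum_vN(v,w)x^v$. For integers $p$ and $c\geq0$, the $q$-binomial theorem gives
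$$\frac{(t^{p+1};t)_c}{(t;t)_c}=\sum_{a+b=c}\frac{t^{pb}}{(t;t)_a\,(t^{-1};t^{-1})_b}.$$

Apply this to every factor, so that $m=a+b$. By (3.1) we have $\sum_k{}^tb_kp_k=\ell(b)-B(b,m)$. The total exponent of $t$ is therefore
$$\tfrac12B(a,a)-\ell(a)-\tfrac12B(b,b).$$
Thus $n_w(t)=r_w(t)\,r_0(t^{-1})$, and
$$n_w(t)=\frac{r_w(t)}{r_0(t)}\cdot\operatorname{Exp}\Big(\sum_v\frac{A_v(q)-qA_v(q^{-1})}{q-1}\,x^v\Big).\tag{3.2}$$

We have $A_v=1$ for a positive real root. In affine type $A_{n\delta}=q+r$ with $r=|I|-1$, and $r$ is also the multiplicity of the root $n\delta$. All other $A_v$ vanish. The fraction in (3.2) equals $-1$ in the first case and $1-r$ in the second. So the exponential is $D/\varphi$, where $D=\prod_{\alpha>0}(1-x^\alpha)^{\operatorname{mult}\alpha}$.

Set $t=1$ and use (2.2). This gives
$$\sum_vN(v,w)x^v=\varphi^{-2}\sum_{v'}\operatorname{ic}(v',w)\,x^{v'}\,D\operatorname{ch}V(w-Cv').$$
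By the Weyl–Kac formula, the only monomial $x^v$ with $w-Cv\ge0$ that occurs in $x^{v'}D\operatorname{ch}V(w-Cv')$ is $x^{v'}$, and its coefficient is $1$. Multiplication by $x^\delta$ does not change $w-Cv$. Comparing coefficients proves the assertion. ∎

### 3.3 Cancellation of the inadmissible terms

**Proposition 3.4.** *If $w\geq 0$ and $w-Cv\ge0$, then $N(v,w)=M(v,w)$.*

In finite type this is a theorem of Di Francesco and Kedem [DK1]. We follow their argument, inserting the variables $x_i$ because $C$ may be singular.

Define units $Q_{k,i}$ of the ring $\mathbb Q[z_i^{\pm1}\mid i\in I][[x]]$ by $Q_{0,i}=1$, $Q_{1,i}=z_i$ and
$$Q_{k+1,i}\,Q_{k-1,i}=Q_{k,i}^2\,(1-\eta_{k,i}),\qquad \eta_{k,i}=x_i^k\prod_jQ_{k,j}^{-c_{ij}}.\tag{3.3}$$
The constant term of $Q_{k,i}$ with respect to $x$ is $z_i^k$.

**Lemma 3.5.** *No negative power of any $z_j$ occurs in $Q_{k,i}$.*

The proof is given in Appendix A.

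*Proof of Proposition 3.4.* Fix $\nu=w-Cv$ and an integer $L\ge\max_i v_i$. Let $m=(m_1,\dots,m_L)$ vary freely, and define $p_0,\dots,p_{L+1}$ by the second expression in (3.1). Then $p_L=p_{L+1}=\nu$, the vector $p_k$ depends only on the $m_j$ with $j>k$, and
$$p_{k-1}=2p_k-p_{k+1}+Cm_k.$$
Attach to $m$ its weight multiplied by $x^{|m|}z^{-p_0}$. The configurations of $v$ are exactly the sequences that contribute to the monomial $x^vz^{-w}$.

We sum over $m_1,m_2,\dots$ in turn, using vector notation for products over $I$. Since $\sum_a\binom{p+a}{a}\eta^a=(1-\eta)^{-p-1}$ for every integer $p$, equation (3.3) gives
$$\sum_{m_k}\binom{p_k+m_k}{m_k}x^{km_k}\,Q_{k-1}^{p_k}Q_k^{-p_{k-1}}=Q_k^{p_{k+1}}Q_{k+1}^{-p_k}\prod_i(1-\eta_{k,i})^{-1}.$$
Moreover $\prod_{j\le k}(1-\eta_{j,i})^{-1}=z_iQ_{k,i}/Q_{k+1,i}$. Hence, for fixed $m_{k+1},\dots,m_L$, the sum over all $m_1,\dots,m_k$ is a scalar multiple of a monomial in $x$ times
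$$\prod_{j\in I} z_j\,Q_{k,j}^{\,p_{k+1,j}+1}\,Q_{k+1,j}^{-p_{k,j}-1}.\tag{3.4}$$

Now group the inadmissible sequences by the largest $k\geq1$ with $p_k\not\ge0$, and by the values of $m_{k+1},\dots,m_L$. Within a group, $m_1,\dots,m_k$ are arbitrary, so the group contributes a multiple of (3.4). Here $p_{k+1}\ge0$, and $p_{k,i}<0$ for some $i$.

In (3.4) the exponents of all the $Q_{k,j}$ and of $Q_{k+1,i}$ are nonnegative. For $j\ne i$, Lemma 3.5 shows that the inverse of $Q_{k+1,j}$ involves negative powers of $z_j$ only. So every monomial of (3.4) contains a strictly positive power of $z_i$. As $w_i\ge0$, the monomial $x^vz^{-w}$ does not occur. ∎

## 4 The classification

Throughout this section $w$ is large and $\nu=w-Cv\ge0$. Case (b) of Theorem 1.1 is already settled by Proposition 2.1(2).

We use three elementary observations.

(i) The configuration $m_1=v$ is admissible, with weight $\prod_i\binom{\nu_i+v_i}{v_i}$.

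(ii) Let $m$ be any other admissible configuration, and let $k\ge2$ be the largest index with $m_k\ne0$. Then $u=m_k$ satisfies $2u\le v$ and $\nu+Cu=p_{k-1}\ge0$. Conversely, any $u>0$ with these two properties gives the admissible configuration $(m_1,m_2)=(v-2u,u)$.

(iii) If $K$ is connected of finite type, every nonzero dominant element of its root lattice is $\ge\theta_K$.

### 4.1 The case without imaginary roots

**Lemma 4.1.** *Suppose that the graph is of finite type, or that $v\not\ge\delta$. Then the following are equivalent:*

*(1) $\mathfrak M_0(v,w)$ is rationally smooth;*

*(2) $\operatorname{ic}(v,w)=1$;*

*(3) condition (a) of Theorem 1.1 holds.*

*Proof.* By Theorem 3.1 we have $\operatorname{ic}=M$ for $(v,w)$ and for all its slices. Clearly (1) implies (2).

Assume (2). By (i), $\nu$ vanishes on the support of $v$. In affine type $\nu\ne0$, so this support is a proper subgraph. In either type its components are therefore of finite type.

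Suppose $v\ge2\theta_K$ for a component $K$. The vector $\nu+C\theta_K$ is nonnegative on the support of $v$. It is also nonnegative outside the support, where it equals $w-C(v-\theta_K)\ge w$. By (ii) there is a second admissible configuration, a contradiction. Thus (3) holds.

Assume (3), and consider a slice with dimension vector $v'\le v$. The configuration in (i) has weight $1$. A second admissible configuration would give a vector $u>0$ with $2u\le v$ and $Cu\ge0$ on the support of $v$. By (iii) we would have $v\geq2u\ge2\theta_K$ for some component $K$, which is excluded. So every slice has $\operatorname{ic}=1$. All strata have $\lambda=\varnothing$, and (1) follows from Proposition 2.1(3). ∎

### 4.2 Level two

From now on the graph is affine.

**Lemma 4.2.** *Suppose $\nu=\nu_ce_c$ for a vertex $c$ with $\nu_c\delta_c=2$.*

*(1) For each component $K$ of $I\setminus\{c\}$ we have $\theta_K\le\delta$ and $\nu+C\theta_K\ge0$.*

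*(2) If $0\le u\le\delta$, $u\ne0,\delta$ and $\nu+Cu\ge0$, then $u=\theta_K$ for such a component, and $2u\not\le\delta$.*

*Proof.* (1) The root $\delta-\theta_K$ is positive, because its coefficient at $c$ is positive. Away from $c$ the vector $C\theta_K$ is nonnegative. The form $C$ is positive semidefinite, so $(C\theta_K)_c\ge-2$, and equality forces $\theta_K+e_c\in\mathbb Z\delta$. In that case $\delta_c=1$ and $\nu_c=2$.

(2) Put $a=Cu$. Then $a\ne0$ and ${}^t\delta a=0$, and $a_j\ge0$ for $j\ne c$. Hence $a_c=-s$ with $0<s\le\nu_c$, and
$$2\le{}^tuCu=\sum_{j\ne c}u_ja_j-su_c\le\sum_{j\ne c}\delta_ja_j-su_c=s\delta_c-su_c\le2-su_c.$$
So $u_c=0$ and all the inequalities are equalities. Thus $u$ is a dominant root of $I\setminus\{c\}$, that is, the highest root of a component. Moreover $u_j=\delta_j$ whenever $a_j>0$, so $2u\not\le\delta$. ∎

*Proof of Theorem 1.1.* By Lemma 4.1 it remains to treat the case $v\ge\delta$ at level at least $2$. We must show that rational smoothness is then equivalent to (c).

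Assume (c), so that $w=\nu$. By (ii) and Lemma 4.2(2), the only admissible configuration is $m_1=\delta$. Its weight is $\binom{\nu_c+\delta_c}{\delta_c}=3$. Theorem 3.1 gives $\operatorname{ic}(\delta,w)=3-2=1$.

Now consider the strata other than the origin and the open one. By Lemma 4.2(2), they are the strata $(\theta_K,\varnothing)$ and the stratum $(0,(1))$. The local models of the former are rationally smooth by Lemma 4.1. The local model of the latter is $U(1,2)$, which is rationally smooth by (2.1). Hence $\mathfrak M_0(\delta,w)$ is rationally smooth.

Conversely, suppose that $\mathfrak M_0(v,w)$ is rationally smooth and $v\ge\delta$. The slice $\mathfrak M_0(\delta,\nu)$ has $\operatorname{ic}=1$, so
$$\prod_i\binom{\nu_i+\delta_i}{\delta_i}\le M(\delta,\nu)=1+2=3.$$
Since the level is at least $2$, this forces $\nu=\nu_ce_c$ with $\nu_c\delta_c=2$. If $v=\delta$, we are in case (c).

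Suppose $u=v-\delta\neq0$. We claim that $u\ge\theta_K$ for some component $K$ of $I\setminus\{c\}$. If $u\ge\delta$, this follows from Lemma 4.2(1). Otherwise apply Lemma 4.1 to the slice $\mathfrak M_0(u,w)$. It gives $u_c=0$. As $Cu=w-\nu$ is nonnegative away from $c$, the claim follows from (iii).

Put $v'=\delta+\theta_K$ and $w'=\nu+C\theta_K$. By Lemma 4.2(1), $\mathfrak M_0(v',w')$ is a slice. It has the two admissible configurations
$$m_1=v'\qquad\text{and}\qquad(m_1,m_2)=(\delta-\theta_K,\theta_K).$$
The first has weight $3$, so $M(v',w')\ge4$. On the other hand $v'\not\ge2\delta$, and $\operatorname{ic}(\theta_K,w')=1$ by Lemma 4.1. Theorem 3.1 now gives
$$\operatorname{ic}(v',w')=M(v',w')-2\ge2,$$
contrary to rational smoothness. ∎

**Remarks 4.3.** (1) Suppose that $v$ has full support in type $A_n$ and $\nu=0$. Then condition (a) says that $v_1=1$ or $v_n=1$. This includes the nilpotent cone of $\mathfrak{sl}_{n+1}$, for which $v=(n,\dots,2,1)$.

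(2) In type $E_8$ there are exactly four cases with full support. In Bourbaki's numbering they are $w=e_8,e_1,e_7,e_2$, and the varieties have dimensions $2,4,6,8$. See [AH] for tables of small weights.

## 5 Partial resolutions

### 5.1 Arbitrary stability parameters

Let $w\ne0$, let $\zeta$ be arbitrary, and let $y\in\mathfrak M_\zeta(v,w)$. Represent $y$ by a polystable module. It has one framed stable summand, of dimension $v^0$. Its other summands are pairwise non-isomorphic stable modules, of dimensions $v^k$ and multiplicities $\hat v_k$ $(k\geq1)$. Define a new graph and a framing by
$$\hat c_{kl}={}^tv^kCv^l,\qquad \hat w_k={}^tv^k(w-Cv^0).$$

By [N4, §2.7], the germ of $\mathfrak M_\zeta(v,w)$ at $y$ agrees, up to smooth factors, with the germ of $\mathfrak M_0(\hat v,\hat w)$ at the origin. Each connected component of the new graph is of finite type, of affine type, or a Jordan quiver. A product is rationally smooth exactly when its factors are, so we obtain the following.

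**Corollary 5.1.** *$\mathfrak M_\zeta(v,w)$ is rationally smooth near $y$ if and only if both of the following hold.*

*(1) On each Jordan component, $\hat w_k\le1$ or $(\hat v_k,\hat w_k)=(1,2)$.*

*(2) On each other component, $(\hat v,\hat w)$ satisfies (a), (b) or (c) of Theorem 1.1, after the reduction of Proposition 2.1(1).*

### 5.2 Example: Hilbert schemes of points

**Theorem 5.2.** *Let $S$ be an irreducible quasi-projective surface with du Val singularities, at least one of which is present. Then the reduced Hilbert scheme $\operatorname{Hilb}^n(S)$ is rationally smooth if and only if $n\le3$.*

*Proof.* First let $S=\mathbb C^2/\Gamma$ with $\Gamma\ne1$. Let $0$ be an extending vertex of the corresponding affine graph, and let $\theta$ be the highest root of $I\setminus\{0\}$. By [CGGS, CY], the reduced Hilbert scheme is $\mathfrak M_\zeta(n\delta,e_0)$, where $\zeta_0>0$ and the other $\zeta_i$ vanish.

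By [N4, §2.8], its strata are indexed by the dominant elements $u$ of the finite root lattice for which $\Lambda_0-n\delta+u$ is a weight of $V(e_0)$. This condition means $(u,u)\le2n$ [Ka, §12.6]. The local model along the stratum $u$ is the finite type quiver variety with dimension vector $u$ and $\nu=0$. By Theorem 1.1 it is rationally smooth exactly when $u\not\ge2\theta$.

If $u$ is dominant and $u\ge2\theta$, then
$$(u,u)\ge(u,2\theta)\ge(2\theta,2\theta)=8.$$
So no such stratum exists for $n\le3$, while $u=2\theta$ occurs for $n\ge4$.

For general $S$, the germ of $\operatorname{Hilb}^n(S)$ at a subscheme is the product of the germs at its connected components. Each of these is smooth or is a germ of some $\operatorname{Hilb}^{k}(\mathbb C^2/\Gamma)$ with $k\le n$. This proves rational smoothness for $n\le3$.

The locus where $\operatorname{Hilb}^4(\mathbb C^2/\Gamma)$ fails to be rationally smooth is nonempty, closed and stable under dilations. It therefore contains a subscheme supported at the singular point. Place this subscheme at a singular point of $S$ and add $n-4$ distinct smooth points. This settles the case $n\ge4$. ∎

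In particular, for projective $S$ and $n\le3$, the rational cohomology of $\operatorname{Hilb}^n(S)$ equals its intersection cohomology and satisfies Poincaré duality.

## A Polynomiality of the $Q$-system

We prove Lemma 3.5. The cluster structure is Kedem's [Ke], and the deduction of polynomiality follows [DK2].

**The case $\det C\ne0$.** By induction, $Q_{k,i}/z_i^k$ is a rational function of the monomials $\eta_{1,j}$, regular at the origin. These monomials remain multiplicatively independent when all $x_j$ are set equal to $1$. It is therefore enough to show that $Q_{k,i}$ is a polynomial in $z$ after this substitution.

Choose $\kappa_i\in\mathbb C^*$ with $\prod_j\kappa_j^{c_{ij}}=-1$ for all $i$, and put $R_{k,i}=\kappa_iQ_{k,i}$. Then (3.3) becomes
$$R_{k+1,i}R_{k-1,i}=R_{k,i}^2+\prod_{j\ne i}R_{k,j}^{-c_{ij}}.\tag{A.1}$$

Regard $R_0$ and $R_1$ for the moment as independent variables, forming a seed with exchange matrix
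$$\begin{pmatrix}0&-C\\C&0\end{pmatrix}.$$
The mutations in the first block commute and replace $R_0$ by $R_2$. They reverse the signs of the off-diagonal blocks. They change the $(j,l)$ entry of the second diagonal block by
$$\sum_i\big([c_{ji}]_+[-c_{il}]_+-[-c_{ji}]_+[c_{il}]_+\big),$$
which is $0$ because $C$ is symmetric. So $(R_1,R_2)$ is a seed of the same form. By induction all the $R_{k,i}$ are cluster variables.

By the Laurent phenomenon [FZ] we may write $R_{k,i}=\sum_nP_nR_{1,j}^{-n}$, where the $P_n$ are Laurent polynomials in the other initial variables. Mutation of the initial seed at $R_{1,j}$ replaces this variable by $E_j/R_{1,j}$, where
$$E_j=R_{0,j}^2+\prod_{l\ne j}R_{0,l}^{-c_{jl}}.$$
Since $R_{k,i}$ is also a Laurent polynomial in the mutated seed, $E_j^n$ divides $P_n$ for $n>0$. But $E_j$ vanishes at $R_0=\kappa$. Hence no negative power of $z_j$ survives this specialization.

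**The affine case.** Join a new vertex $\infty$ to an extending vertex by one edge. The enlarged Cartan matrix is invertible, so the first part applies to it. Setting $x_\infty=0$ and $z_\infty=1$ gives $Q_{k,\infty}=1$ for all $k$, and recovers the system (3.3) for the original graph. ∎
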